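# The Rayleigh–Taylor threshold with surface tension: the critical case and finite-energy solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a heavy viscous fluid above a light one in a cylinder. Wilke proved that the flat interface is stable if the surface tension $\sigma$ exceeds a critical value $\sigma_c$, and unstable if $\sigma<\sigma_c$. We prove that it is unstable at $\sigma=\sigma_c$, with sharp escape time $\delta^{-2}$ for the neutral mode of amplitude $\delta$. We establish the resulting dichotomy for all finite-energy varifold solutions, whose interfaces may overhang or break into drops. Every small perturbation with less energy than the flat state displaces a fixed volume of fluid permanently. We also show that every non-flat graph equilibrium is unstable.

## 1. Introduction

### The problem and previous results

Let $G\subset\mathbb R^2$ be a smooth bounded domain and $\Omega=G\times(H_1,H_2)$, with $H_1<0<H_2$. Write $x=(x',x_3)$, and let $n$ be the outer normal. Two fluids with densities $0<\rho_1<\rho_2$ and viscosities $\mu_1,\mu_2>0$ are separated by an interface $\Gamma(t)$, whose normal $\nu$ points into fluid 2. With $\mathbb Du$ the symmetric gradient and $S=2\mu\,\mathbb Du-p\,\mathrm{Id}$, the equations are

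$$
\begin{aligned}
&\rho(\partial_tu+u\cdot\nabla u)=\operatorname{div}S-\rho ge_3,\quad \operatorname{div}u=0&&\text{off }\Gamma,\\
&[\![u]\!]=0,\quad [\![S]\!]\nu=\sigma(\operatorname{div}_\Gamma\nu)\nu&&\text{on }\Gamma .
\end{aligned}
$$

The interface moves with the fluid and meets the side wall at a right angle. There is pure slip on the side wall and no slip on the two lids. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero Neumann eigenvalues of $G$, and put

$$\alpha=\frac{(\rho_2-\rho_1)g}{\sigma},\qquad \sigma_c=\frac{(\rho_2-\rho_1)g}{\lambda_1}.$$

The best result I know for this problem is Wilke's [W, Theorem 4.4]. It concerns strong solutions with a graph interface, in the phase space $X_\gamma=W_p^{2-2/p}\times W_p^{3-2/p}$, $p>5$, for the flattened velocity and the height. The flat state is exponentially stable if $\sigma>\sigma_c$. If $\sigma<\sigma_c$, some arbitrarily small data leave a fixed ball of $X_\gamma$. The case $\sigma=\sigma_c$ is not covered. For a disc, Wilke also proves that the small equilibria bifurcating at $\sigma_c$ are unstable [W, Theorem 5.4].

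In other geometries the following is known.

- Prüss and Simonett [PS] proved instability in the whole space.
- For periodic layers with a free upper surface, Wang, Tice and Kim [WTK, WT] treated $\sigma\ne\sigma_c$, with logarithmic escape times. The critical case is explicitly left open in [WT, §1.3].
- Jiang, Jiang and Zhan [JJZ] constructed strong solutions that are unstable in $L^1$.
- Böhme and Matioc [BM] treated the noncritical cases and small finger-shaped equilibria for periodic Stokes flow.
- Massari, Padula and Shimizu [MPS] used the sign of the initial energy to obtain instability and "loss of control" for regular motions of a pendant capillary liquid.

### Finite-energy solutions

Let $\chi$ be the indicator of the light fluid, so that $\rho$ and $\mu$ are functions of $\chi$. Put $\chi_*=1_{\{x_3<0\}}$.

A *configuration* is a function $\chi\in BV(\Omega;\{0,1\})$ together with a finite measure $V\ge0$ on $\overline\Omega\times\mathbb S^2$ such that

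$$\int\xi(x)\cdot\nu\,dV=-\int_\Omega\xi\cdot d\nabla\chi\qquad\text{for all }\xi\in C_c^1(\Omega)^3. \tag{1}$$

The basic example is the measure $V[\chi]$ given by the reduced boundary in $\Omega$ and its outer normal. Write $|V|$ for the total mass, and define

$$A^2=2\int_\Omega x_3(\chi-\chi_*)=2\int_\Omega|x_3|\,|\chi-\chi_*|,\qquad \mathcal E=|V|-|G|-\frac\alpha2A^2 .$$

Then $\sigma\mathcal E$ is the potential energy relative to the flat state. For the graph of a function $h$ we have $A=\|h\|_2$. In general, $A$ measures the displaced volume:

$$\frac{\|\chi-\chi_*\|_1^2}{2|G|}\le A^2\le2(H_2-H_1)\|\chi-\chi_*\|_1. \tag{2}$$

Let $\mathcal T$ be the Banach space of solenoidal fields in $C^1(\overline\Omega)^3$ that are tangent to the side wall and vanish on the lids. For $\phi\in\mathcal T$, the first variation of $\mathcal E$ is

$$\mathcal F(\phi)=-\int\nu\otimes\nu:\nabla\phi\,dV-\alpha\int_\Omega(\chi-\chi_*)\phi_3 .$$

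The initial data are $u_0\in L^2_\sigma(\Omega)$ and $\chi_0\in BV(\Omega;\{0,1\})$ with $\int\chi_0=\int\chi_*$. Their energy is

$$E_0=\tfrac12\int\rho_0|u_0|^2+\sigma\mathcal E(\chi_0,V[\chi_0]).$$

Following [A, FH, HM], a *varifold solution* on $[0,T)$ consists of:

- a solenoidal field $u\in L^2_{\rm loc}([0,T);H^1)$, tangent to the side wall and zero on the lids;
- configurations $(\chi(t),V_t)$, weakly measurable in $t$, with $\chi\in C([0,T);L^1)$ and $\chi(0)=\chi_0$.

For all $f\in C^1(\overline\Omega)$ and $\phi\in C_c^1([0,T);\mathcal T)$ we require

$$\int\chi(t)f=\int\chi_0f+\int_0^t\!\!\int\chi u\cdot\nabla f, \tag{3}$$

$$\int\rho_0u_0\cdot\phi(0)+\int_0^T\!\!\int\big(\rho u\cdot\partial_t\phi+\rho u\otimes u:\nabla\phi-2\mu\,\mathbb Du:\mathbb D\phi\big)=\sigma\int_0^T\mathcal F(\phi). \tag{4}$$

We also require, for almost every $t$,

$$\tfrac12\int\rho|u(t)|^2+\sigma\mathcal E(t)+\int_0^tD\le E_0,\qquad D=\int2\mu|\mathbb Du|^2. \tag{5}$$

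A *graph solution* is a varifold solution with $\chi=1_{\{x_3<h\}}$ and $V=V[\chi]$, where $h\in C([0,T);C^1(\overline G))$ and $H_1<h<H_2$.

Section 6 shows that **global varifold solutions exist for all data**, and that Wilke's strong solutions are graph solutions.

### New results

Fix a compact interval $J\subset(0,\infty)$. Unless stated otherwise, the positive constants $c,C,\varepsilon_*$ depend only on $J,\Omega,\rho_j,\mu_j,g$.

**Theorem 1.** *For $\sigma\in J$, every varifold solution has the following properties on its interval of existence.*

**(a) Permanent escape.** *If $E_0<0$ and $A(0)\le\varepsilon_*$, then*
$$A(t)\ge\varepsilon_*\qquad\text{for all }t\ge C|E_0|^{-1/2}.$$
*If $\alpha$ is not a Neumann eigenvalue, the waiting time can be replaced by $C_\sigma\log(2+|E_0|^{-1})$.*

**(b) Sharpness.** *If $\sigma=\sigma_c$, $E_0\le0$ and $0<A(0)=\delta\le c$, then $A(t)\le C\delta$ for $t\le c\delta^{-2}$.*

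**(c) Stability.** *If $\theta=\sigma-\sigma_c>0$, $A(0)^2\le c\theta$ and $E_0\le c\theta^2$, then for almost every $t$,*
$$\|u(t)\|_2^2+\theta A(t)^2+\theta\big||V_t|-|G|\big|\le CE_0 .$$

Let $w$ be an $L^2$-normalized eigenfunction for $\lambda_1$. The smooth data $u_0=0$, $h_0=\delta w$ have $A(0)=\delta$ and

$$E_0=\frac{\lambda_1}2(\sigma-\sigma_c)\delta^2-\frac\sigma8\delta^4\int_G|\nabla w|^4+O(\delta^6). \tag{6}$$

**Corollary 2.** *The flat state is stable if and only if $\sigma>\sigma_c$. This holds both for varifold solutions and in Wilke's space $X_\gamma$. For the data in (6), with $\delta$ small:*

- *at $\sigma=\sigma_c$, every global varifold solution first reaches $A=\varepsilon_*$ at a time between $c\delta^{-2}$ and $C\delta^{-2}$;*
- *for small $\theta=\sigma-\sigma_c>0$, solutions keep $A\le C\delta$ if $\delta\le c\sqrt\theta$, and escape permanently if $\delta\ge C\sqrt\theta$.*

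The same proof gives instability in the critical case of [WT]; see the end of Section 3.

The next theorem follows the instability beyond a small neighbourhood of the flat state. For $0<\ell<\min(-H_1,H_2)$, call a configuration *$\ell$-confined* if $V$ is supported in $\{|x_3|\le\ell\}$ and $\chi=\chi_*$ outside this slab.

**Theorem 3.** *Let $E_0<0$.*

**(a)** *Suppose $G$ is convex and $\alpha\ell^2\le2/3$. If a varifold solution is $\ell$-confined for almost every $t<\tau$, then $\tau\le C_\ell|E_0|^{-1/2}$. This fails whenever $\alpha\ell^2>2$.*

**(b)** *For a global graph solution, let $d(t)$ be the distance from the interface to the lids. Then*
$$\tau^{-1/2}\sup_{t\le\tau}\big(\|\nabla h(t)\|_\infty+d(t)^{-3/2}\big)\to\infty\qquad(\tau\to\infty).$$

The last theorem removes the restrictions to a disc and to small amplitude in [W, Theorem 5.4].

**Theorem 4.** *Let $h_*\not\equiv0$ be a smooth equilibrium with $H_1<h_*<H_2$:*
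$$\operatorname{div}\frac{\nabla h_*}{\sqrt{1+|\nabla h_*|^2}}+\alpha h_*=0,\qquad\partial_nh_*=0 .$$
*There are $\varepsilon,C>0$ and a smooth mean-zero $w_*$ with $\partial_nw_*=0$, all depending on $h_*$, with the following property. For small $\delta>0$, no solution with data $(0,h_*+\delta w_*)$ remains a graph solution with $\|h-h_*\|_{C^1}\le\varepsilon$ up to time $C\log(1/\delta)$.*

Theorem 1(c) is Lyapunov stability. I do not claim that Wilke's exponential decay extends to varifold solutions.

### Method and credit

Testing the momentum equation with a solenoidal extension of the height, to build a Chetaev function, is the free-work method of Padula and Solonnikov; see [PaS, MPS]. Theorem 3(b) is a quantitative two-phase counterpart of loss of control in [MPS]. Calibrations for two-phase flow appear in [FH], and Theorem 1(c) is in the spirit of $L^1$ local minimality results such as [AFM].

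The main new ingredient is inequality (12) below. We test with a particular *resolvent* of the height function. An exact sum-of-squares identity then controls interfaces of arbitrary slope and topology. It loses nothing at second order and gains a quartic term, which the critical case requires.

We use standard facts on $BV$ slicing, traces and relative isoperimetry [AFP, M], Korn's inequality, and $L^p$ and Schauder estimates for the Neumann problem on $G$.

## 2. Geometric inequalities

Over $\partial\Omega$, we may symmetrize $V$ under $\nu\mapsto-\nu$. This changes neither $\mathcal E$ nor $\mathcal F$, and afterwards (1) holds for every bounded Borel field on $\overline\Omega$.

For any configuration define

$$h(x')=\int_{H_1}^{H_2}(\chi-\chi_*)\,dx_3,\qquad X=\tfrac12\big(A^2-\|h\|_2^2\big).$$

In each column, $\int x_3(\chi-\chi_*)\,dx_3\ge h^2/2$, with equality if $\chi$ is nonincreasing in $x_3$. Hence $X\ge0$.

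Choose $\zeta\in C_c^\infty(H_1,H_2)$ with $\zeta=1$ on $[-\ell,\ell]$. For a mean-zero $f\in C^1(\overline G)$, set

$$\phi[f]=\big(\zeta'(x_3)\nabla\Psi,\ \zeta(x_3)f\big),\qquad-\Delta\Psi=f,\quad\partial_n\Psi=0 .$$

Then $\phi[f]\in\mathcal T$, and $f\mapsto\phi[f]$ is bounded in each of the norms $C^1$, $H^1$ and $L^2$. For an $\ell$-confined configuration,

$$\mathcal F(\phi[f])=-\int\nu_3\,\nu'\cdot\nabla f\,dV-\alpha\int_Ghf. \tag{7}$$

**Lemma 5.** *Let $(\chi,V)$ be $\ell$-confined, with no volume constraint. Let $\psi\in W^{2,4}(G)$ have mean zero and satisfy $\partial_n\psi=0$. Put $q=\nabla\psi$.*

*If $\alpha\ell^2\le2/3$ and $|q|^2\le2/3$, then*
$$\mathcal E-\mathcal F(\phi[\psi])\ge\int_G\Big(h(\alpha\psi-\Delta\psi)-\frac\alpha2h^2-2|q|^2+\frac{|q|^4}{384}\Big). \tag{8}$$

*If $(\alpha+1)\ell^2\le1$ and $|q|\le1/4$, then*
$$\mathcal E-X\ge\int_G\Big(-2h\Delta\psi-\frac\alpha2h^2-2|q|^2-8|q|^4\Big). \tag{9}$$

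*Proof.* By (1), confinement and $q\cdot n=0$, for every bounded Borel function $b(x')$,

$$\int b\,\nu_3\,dV=\int_Gb,\qquad\int q\cdot\nu'\,dV=\int_Gh\Delta\psi. \tag{10}$$

A column contributes to $X$ only if $\chi(x',\cdot)$ has a jump from 0 to 1, and it then contributes at most $\ell^2$. By $BV$ slicing, the set of such columns has area at most $(\partial_3\chi)^+(\Omega)$. Writing $\nu_3^-=\max(-\nu_3,0)$, we get from (1)

$$X\le\ell^2\int\nu_3^-\,dV. \tag{11}$$

For every unit vector $\nu$, expanding the right side verifies the identity

$$
\begin{aligned}
P&:=1+(1+\nu_3)\,\nu'\cdot q-(1-2|q|^2)\nu_3\\
&=\tfrac12\big|\nu'+(1+\nu_3)q\big|^2+\tfrac12(1-|q|^2)(1-\nu_3)^2 .
\end{aligned}
$$

Suppose $|q|^2\le2/3$. There are three cases.

- If $\nu_3<0$, the second term is at least $\frac23\nu_3^-$.
- If $\nu_3\ge0$ and $|\nu'|\le|q|/2$, the first term is at least $|q|^2/8$.
- If $\nu_3\ge0$ and $|\nu'|>|q|/2$, then $1-\nu_3\ge|q|^2/8$, so the second term is at least $|q|^4/384$.

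In every case $P\ge\frac23\nu_3^-+\frac1{384}|q|^4\nu_3$. Integrating against $V$ and using (10) and (11) gives

$$|V|-|G|+\int\nu_3\,\nu'\cdot q\,dV\ge\int_G\Big(-h\Delta\psi-2|q|^2+\frac{|q|^4}{384}\Big)+\alpha X .$$

Together with (7) and $A^2=\|h\|_2^2+2X$, this is (8).

For (9), put $b=\sqrt{1-4|q|^2}$. Then $b\ge\frac12$ and $b\ge1-2|q|^2-8|q|^4$. By Cauchy–Schwarz, $2|q||\nu'|+b|\nu_3|\le1$, so

$$1+2q\cdot\nu'-b\nu_3\ge2b\nu_3^-\ge\nu_3^- .$$

Integrate against $V$ and use (10) and (11) again. ∎

From now on assume $\int\chi=\int\chi_*$, so that $h$ has mean zero. Define $\psi$ and $N$ by

$$(\alpha-\Delta)\psi=\alpha h,\qquad\partial_n\psi=0,\qquad N=\|\nabla\psi\|_4 .$$

The functions $h,\psi,\Delta\psi$ are uniformly bounded, and $\psi$ has mean zero. Elliptic estimates give

$$\|\psi\|_{C^1}\le C\|h\|_4\le CA^{1/2},\qquad c\|\psi\|_{H^1}\le N\le C\|h\|_2\le CA .$$

Since $\int|\nabla\psi|^2=\alpha\int\psi(h-\psi)$, inequality (8) for this $\psi$ reads

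$$\boxed{\ \mathcal E-\mathcal F(\phi[\psi])\ge\frac\alpha2\|h-2\psi\|_2^2+\frac{N^4}{384}\ } \tag{12}$$

We now remove the confinement assumption. Fix $\ell\le\frac12\min(-H_1,H_2)$ such that $(\alpha+1)\ell^2\le2/3$ for all $\sigma\in J$.

**Proposition 6.** *There is $\varepsilon_0>0$ such that every configuration with $A\le\varepsilon_0$ satisfies (12) and*
$$\mathcal E\ge cA^2-CN^2. \tag{13}$$
*If $\sigma\ge\sigma_c$, it also satisfies*
$$\mathcal E\ge c(\sigma-\sigma_c)A^2-8N^4. \tag{14}$$

*Proof.* Take $\varepsilon_0$ so small that $|\nabla\psi|\le1/4$ and $|\nabla\phi[\psi]|\le1/2$. We first show that (8) and (9) still hold.

For $0\le s\le\ell$ let

$$m(s)=\int_{\{|x_3|>s\}}|\chi-\chi_*|,\qquad a(s)=-m'(s),\qquad M(s)=V(\{|x_3|>s\}).$$

By (2), $m(0)\le C\varepsilon_0$. The relative isoperimetric inequalities in $G\times(s,H_2)$ and $G\times(H_1,-s)$ hold uniformly in $s$. For small $\varepsilon_0$ they give

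$$m(s)^{2/3}\le C_0M(s).$$

We claim that $a\le m^{2/3}/(4C_0)$ on a set of positive measure. Otherwise $m>0$ on $[0,\ell)$ and $(m^{1/3})'<-1/(12C_0)$ almost everywhere. This is impossible once $m(0)^{1/3}<\ell/(12C_0)$.

Choose such a level $s$ at which $V(\{|x_3|=s\})=0$, the traces of $\chi$ agree with its slices, and $a(s)=\int_{\{|x_3|=s\}}|\chi-\chi_*|$. At this level,

$$a\le M/4,\qquad m\le C\varepsilon_0^{1/3}M .$$

Let $\tilde\chi=\chi$ for $|x_3|<s$ and $\tilde\chi=\chi_*$ elsewhere. Let $\tilde V$ be the restriction of $V$ to $\{|x_3|<s\}$, plus the horizontal caps created by the cut. These caps have total area $a$. The pair $(\tilde\chi,\tilde V)$ is an $\ell$-confined configuration. Apply Lemma 5 to it **with the original function $\psi$**.

Now pass from $(\tilde\chi,\tilde V)$ back to $(\chi,V)$ in (8) and (9). The varifold terms on the left increase by at least $M/2-a$, because $|\nabla\phi[\psi]|\le1/2$ and the caps do not contribute to $\mathcal F$. All other terms change by at most $Cm$. For small $\varepsilon_0$ we have $M/2-a-Cm\ge0$. Thus (8) and (9) hold for $(\chi,V)$, and (12) follows.

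Write (9) as $\mathcal E\ge X+Q-8N^4$. Using $-\Delta\psi=\alpha(h-\psi)$,

$$Q=\tfrac32\alpha\|h\|_2^2-2\alpha\int h\psi-2\|\nabla\psi\|_2^2\ge\frac\alpha2\|h\|_2^2-CN^2 .$$

Since $N$ is bounded, this gives (13).

In terms of the Neumann coefficients $h_k$ of $h$,

$$Q=\frac\alpha2\sum_{k\ge1}\Big(\frac{4\lambda_k^2}{(\lambda_k+\alpha)^2}-1\Big)h_k^2 .$$

If $\alpha\le\lambda_1$, this is at least $c(\lambda_1-\alpha)\|h\|_2^2$, which gives (14). ∎

## 3. Proofs of Theorem 1 and Corollary 2

Korn's inequality gives $\|u\|_{H^1}+\|u\|_4\le C\sqrt D$. Since $\mathcal E\ge-C$, a bound $E_0\le C$ implies

$$\|u(t)\|_2^2+\int_0^TD\le C. \tag{15}$$

Let $\phi\in C([0,T);\mathcal T)$ with $\partial_t\phi\in L^2_{\rm loc}([0,T);L^2)$. Mollifying in time shows that (4) holds for $\phi$ times any smooth temporal cutoff. Hence $I=\int\rho u\cdot\phi$ has a locally absolutely continuous representative with $I(0)=\int\rho_0u_0\cdot\phi(0)$, and

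$$I'\ge-\sigma\mathcal F(\phi)-C\sqrt D\,\|\partial_t\phi\|_2-C(D+\sqrt D)\|\phi\|_{H^1}. \tag{16}$$

By (3), volume is conserved. Also, for $f\in C^1(\overline G)$,

$$\frac d{dt}\int_Ghf=\int_Gj\cdot\nabla f,\qquad j=\int\chi u'\,dx_3,\qquad\|j\|_4\le C\sqrt D. \tag{17}$$

Thus $\partial_t\psi$ is the weak Neumann solution of $(\alpha-\Delta)\partial_t\psi=-\alpha\operatorname{div}j$. The $W^{1,4}$ estimate yields

$$\|\partial_t\psi\|_{W^{1,4}}+|N'|\le C\sqrt D. \tag{18}$$

Moreover, $h$ is continuous in time with values in $L^4$, so $\psi$ is continuous with values in $C^1$. Therefore $\phi=\phi[\psi(t)]$ is admissible in (16).

**Lemma 7.** *Suppose $E_0<0$ and (12) holds for almost every $t\in(0,\tau)$, where $\tau<T$. Put $Y(t)=|E_0|+\int_0^tD$. Then*
$$\tau\le C|E_0|^{-1/2},\qquad|N(\tau)^3-N(0)^3|\le CY(\tau)^{1/4}.$$
*If $\alpha$ is not an eigenvalue, then also $\tau\le C_\sigma\log(2+|E_0|^{-1})$.*

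*Proof.* By (5), $Y\le-\sigma\mathcal E\le C$. Combining (12), (16) and (18),

$$I'\ge Y+cN^4+c\|h-2\psi\|_2^2-CD-CN\sqrt D. \tag{19}$$

We also have $|I|\le CN\sqrt D$ and $|I|\le C$.

Put $y=\sqrt Y$ and $L=y+\kappa I$. Then $y'=D/(2y)$, and Young's inequality gives

$$\kappa CN\sqrt D\le\frac D{8y}+\kappa^2C^2(Y+N^4).$$

Since $y$ is bounded, $\kappa CD\le D/(8y)$ for small $\kappa$. For a fixed small $\kappa>0$ we obtain

$$L'\ge c\big(D/y+Y+N^4\big). \tag{20}$$

Now $L^2\le2Y+CD\le C(Y+D/y)$ and $Y\ge|E_0|$. Hence

$$L'\ge c\,(L^2+|E_0|).$$

So $\arctan(L/|E_0|^{1/2})$ increases at rate at least $c|E_0|^{1/2}$. This proves the first bound.

By (20), the arithmetic–geometric mean inequality and (18),

$$L'\ge c\,Y(\tau)^{-1/4}N^2\sqrt D\ge c\,Y(\tau)^{-1/4}|(N^3)'|\qquad\text{on }(0,\tau).$$

Since $|L|\le C$, integration gives the second bound.

Finally, if $\alpha$ is not an eigenvalue, then

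$$\|h-2\psi\|_2^2=\sum_k\Big(\frac{\lambda_k-\alpha}{\lambda_k+\alpha}\Big)^2h_k^2\ge c_\sigma N^2 .$$

For small $\kappa=\kappa(\sigma)$, (19) shows that the bounded function $\tilde L=Y+\kappa I$ satisfies

$$\tilde L'\ge c_\sigma(D+Y+N^2)\ge c_\sigma(|\tilde L|+|E_0|).$$

Integrating gives the logarithmic bound. ∎

**Proof of Theorem 1(a).** Take $\varepsilon_*<\varepsilon_0$, and suppose the solution exists beyond the stated waiting time. By Proposition 6 and Lemma 7, $A$ reaches $\varepsilon_0$ at a first time $\tau$ before then.

On $[0,\tau]$ we have $\mathcal E<0$, so (13) gives $A\le CN$. This holds almost everywhere, and hence everywhere by continuity. Thus $N(\tau)\ge c\varepsilon_0$, while $N(0)\le C\varepsilon_*$. For small $\varepsilon_*$, Lemma 7 gives $Y(\tau)\ge c_*$, with $c_*>0$ independent of $\varepsilon_*$.

For almost every $t\ge\tau$, either $A(t)>\varepsilon_0$ or, by (5) and (13),

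$$c_*\le-\sigma\mathcal E(t)\le CN(t)^2\le CA(t)^2 .$$

Decreasing $\varepsilon_*$ and using continuity of $A$ finishes the proof.

**Proof of (b).** Choose $C_1$ with $N(0)\le C_1\delta$. As long as $A\le\varepsilon_0$ and $N\le2C_1\delta$, (5) and (14) give $\int_0^tD\le8\sigma N(t)^4\le C\delta^4$. By (18),

$$N(t)\le C_1\delta+C\sqrt t\,\delta^2\le\tfrac32C_1\delta\qquad\text{if }t\le c\delta^{-2}.$$

By (13), $A\le CN\le C\delta<\varepsilon_0$. Both assumed bounds improve strictly, so they persist up to time $c\delta^{-2}$.

**Proof of (c).** By (14) and $N\le CA$, there are $c_1,c_2>0$ such that $A^2\le c_1\theta$ implies $\sigma\mathcal E\ge c_2\theta A^2$.

If $A(0)^2<c_1\theta$ and $E_0<c_1c_2\theta^2$, then (5) and continuity prevent $A^2$ from reaching $c_1\theta$. The estimate now follows from (5) and $|V|-|G|=\mathcal E+\frac\alpha2A^2$. ∎

**Proof of Corollary 2.** The varifold statements follow from Theorem 1, (6) and the global existence proved in Section 6. Stability in $X_\gamma$ for $\sigma>\sigma_c$ is Wilke's theorem.

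For instability in $X_\gamma$ we use [W, Theorem 3.2]. It provides $\eta>0$ such that data of $X_\gamma$-norm at most $\eta$ have a unique strong solution on $[0,1]$, provided they satisfy the divergence, continuity, boundary, tangential stress and contact angle conditions. The solution has maximal $L_p$ regularity, so it is continuous in $X_\gamma$ and retains these conditions.

Choose $\eta'\le\eta$ so that norm at most $\eta'$ implies $\|h\|_2<\varepsilon_*$. The data $(0,\delta w)$ are compatible, and their solution can be continued as long as its norm stays below $\eta'$. For $\sigma\le\sigma_c$, (6) gives $E_0\le-c\delta^4$. By Theorem 1(a), the norm reaches $\eta'$ by time $C\delta^{-2}$. ∎

**The critical case of Wang and Tice.** In [WT], $G$ is a flat torus and the bottom $x_3=-b$ is rigid. The interface is $x_3=\eta_-$, and there is a free upper surface $x_3=1+\eta_+$. Let the interfacial tension equal $\sigma_c$, and fix a small $\ell>0$. We claim:

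*A strong solution with data $u_0=0$, $\eta_+=0$, $\eta_-=\delta w$ cannot keep $|\eta_+|\le1/4$ and $|\eta_-|\le\ell$ beyond time $C\delta^{-2}$.*

Restrict the solution to $G\times(-b,1/2)$, and check the ingredients of Lemma 7.

- Korn's inequality needs only the no-slip bottom.
- Identity (3) holds because $\chi=0$ near the top.
- Identity (4) is used only for fields vanishing near the top.
- Inequality (5) holds because the omitted kinetic energy, dissipation and upper-surface energy are nonnegative.
- For small $\ell$ we have $|\nabla\psi|^2\le C\ell^2\le2/3$, so Lemma 5 gives (12).

Lemma 7 and (6) prove the claim.

## 4. Proof of Theorem 3

**(a)** By Lemmas 5 and 7, with constants now depending on $\ell$, it suffices to show that on a convex domain

$$|h|\le\ell\quad\Longrightarrow\quad|\nabla\psi|\le\sqrt\alpha\,\ell .$$

We use the two-point maximum principle, as in [AC]. By approximation in $L^4$, we may assume $h$ is smooth. Put $\omega(r)=2\ell(1-e^{-\sqrt\alpha r/2})$, so that $\omega'(0)=\sqrt\alpha\ell$ and $4\omega''=\alpha\omega-2\alpha\ell$.

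Suppose $Z(x,y)=\psi(x)-\psi(y)-\omega(|x-y|)$ has maximum $z_0>0$ on $\overline G\times\overline G$. Choose a smooth $b$ with $\partial_nb=1$, and maximize $Z-\epsilon b(x)-\epsilon b(y)$. For small $\epsilon>0$, the maximizer has $Z\ge z_0/2$, so $x\ne y$.

If either point were on $\partial G$, convexity would make the outer normal derivative in that variable at most $-\epsilon$. This is impossible at a maximum, so both points are interior.

Let $e=(x-y)/|x-y|$. Adding the second derivatives in the directions $(e,-e)$ and $(e^\perp,e^\perp)$ gives

$$\Delta\psi(x)-\Delta\psi(y)\le4\omega''+C\epsilon .$$

The equation for $\psi$ bounds the left side below by $\alpha(\omega+z_0/2)-2\alpha\ell=4\omega''+\alpha z_0/2$. This is a contradiction for small $\epsilon$. Hence $Z\le0$, which gives the gradient bound.

For the last assertion, take $u=0$, let $\chi$ be the indicator of $\{x_3<-\ell\}\cup\{0<x_3<\ell\}$, and let $V=V[\chi]$. Every $\phi\in\mathcal T$ has $\int_G\phi_3\,dx'=0$ at each height, so $\mathcal F=0$. This is therefore a stationary $\ell$-confined solution. Its energy is $\sigma|G|(2-\alpha\ell^2)$, which is negative when $\alpha\ell^2>2$.

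**(b)** Fix $\tau$. Let $B$ be the supremum in the statement and $d=\min_{[0,\tau]}d(t)$. Choose $\zeta=1$ on $[H_1+d,H_2-d]$ with $|\zeta^{(k)}|\le Cd^{-k}$ for $k\le2$, and put $\phi=\phi[h/2]$.

With $W=\sqrt{1+|\nabla h|^2}$, the computation (7) gives

$$\mathcal E-\mathcal F(\phi)=\int_G\Big(W-1-\frac{|\nabla h|^2}{2W}\Big)=\int_G\frac{(W-1)^2}{2W}\ge0 .$$

Hence $-\sigma\mathcal F(\phi)\ge|E_0|$.

By (3) and the divergence theorem, $\partial_th=(u_3-u'\cdot\nabla h)|_{x_3=h}$. Integration along vertical lines bounds the trace of $u$ in $L^2(G)$ by $C\sqrt D$. By (17), $\|\nabla\partial_t\Psi\|_2\le C\sqrt D$. Since $\|\zeta\|_{H^2}\le Cd^{-3/2}$, we get

$$\|\phi\|_{H^1}\le CB,\qquad\|\partial_t\phi\|_2\le CB\sqrt D .$$

Integrating (16) and using (15),

$$\tau|E_0|\le CB\Big(1+\int_0^\tau\sqrt D\Big).$$

The bracket is $o(\sqrt\tau)$ because $D\in L^1(0,\infty)$. ∎

## 5. Proof of Theorem 4

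Constants may now depend on $h_*$, but not on $\varepsilon$ or $\delta$. Write $\mathcal E(h)=\int_G(W-1-\frac\alpha2h^2)$, and let $\mathcal B=\mathcal E''(h_*)$, acting on mean-zero $H^1$ functions.

The equilibrium equation gives $\int h_*=0$ and $\alpha\int h_*^2=\int|\nabla h_*|^2/W_*$. Therefore

$$\mathcal B(h_*,h_*)=\int_G\frac{|\nabla h_*|^2}{W_*^3}-\alpha\int_Gh_*^2=-\int_G\frac{|\nabla h_*|^4}{W_*^3}<0 .$$

The elliptic operator associated with $\mathcal B$ thus has a negative eigenvalue. Let $w_*$ be a corresponding eigenfunction. Its conormal boundary condition reduces to $\partial_nw_*=0$, because $\partial_nh_*=0$.

Suppose $\eta=h-h_*$ satisfies $\|\eta\|_{C^1}\le\varepsilon$ on $[0,\tau]$. Split $\eta=\eta_-+\eta_0+\eta_+$ into its negative, zero and positive spectral parts. The first two lie in finite-dimensional spaces of smooth functions. Put

$$r=\|\eta_-\|_2,\qquad z=\|\eta_0\|_2,\qquad Y=\sigma\mathcal E(h_*)-E_0+\int_0^tD .$$

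For our data, $Y(0)\ge c\delta^2$ and $z(0)=0$.

Taylor's formula gives

$$
\begin{aligned}
|\mathcal E(h)-\mathcal E(h_*)-\tfrac12\mathcal B(\eta,\eta)|&\le C\varepsilon\|\eta\|_{H^1}^2,\\
|\mathcal E'(h)f-\mathcal B(\eta,f)|&\le C\varepsilon\|\eta\|_{H^1}\|f\|_{H^1}.
\end{aligned}
$$

For small $\varepsilon$, the first estimate and (5) imply

$$Y+c\|\eta_+\|_{H^1}^2\le Cr^2+C\varepsilon z^2. \tag{21}$$

In particular, $\|\eta\|_{H^1}\le C(r+z)$. By (17), $\|\partial_t\eta_-\|_2+\|\partial_t\eta_0\|_2\le C\sqrt D$.

Take $\zeta=1$ near the range of $h_*$, and use $\phi=\phi[\eta_-]$ in (16). Then $\mathcal F(\phi)=\mathcal E'(h)\eta_-$. The second Taylor estimate and Young's inequality give

$$I'\ge cr^2-C\varepsilon^2z^2-CD,\qquad|I|\le Cr\sqrt D .$$

Fix a small $\kappa>0$ and put $L=Y+\kappa I-\sqrt\varepsilon\,z^2$. Using $|(z^2)'|\le Cz\sqrt D$ and (21), we obtain

$$L'\ge c_1(D+r^2)-C\varepsilon z^2,\qquad L\le C_1(D+r^2)-\tfrac12\sqrt\varepsilon\,z^2 .$$

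For small $\varepsilon$ these imply $L'\ge(c_1/C_1)L$. Now $L(0)=Y(0)\ge c\delta^2$, and $L\le C$ by (15). Hence $\tau\le C\log(1/\delta)$. ∎

## 6. Consistency and existence

**Strong solutions are graph solutions.** In Wilke's class, $h\in C([0,T];C^2)\cap C^1([0,T];C^1)$. Also $\partial_tu$, $\nabla^2u$ and the pressure gradient lie in $L_p$ in each phase. The transport theorem gives (3).

Multiply the momentum equation by $\phi$ and integrate by parts in each phase. The wall and lid terms vanish. The interface term is

$$-\sigma\int_\Gamma(\operatorname{div}_\Gamma\nu)\,\nu\cdot\phi=-\sigma\int_\Gamma\operatorname{div}_\Gamma\phi=\sigma\int_\Gamma\nu\otimes\nu:\nabla\phi .$$

There is no contact line term, since the conormal is $n$ and $\phi\cdot n=0$. Gravity contributes $\sigma\alpha\int(\chi-\chi_*)\phi_3$, since $\int_G\phi_3\,dx'=0$. This proves (4). Testing with $u$ gives (5) with equality.

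**Global varifold solutions exist.** We use a standard Galerkin argument; compare [A, HM], and [L] for variable density.

*Approximation.* Choose increasing finite-dimensional spaces $\mathcal T_k$ with dense union in $\mathcal T$. A field $v\in C([0,\tau];\mathcal T_k)$ generates volume-preserving $C^1$ diffeomorphisms $\Phi_t$ of $\Omega$. Put $\chi^v=\chi_0\circ\Phi_t^{-1}$.

Let $Z=(\nabla\Phi_t)^{-\mathsf T}\nu$. By the change of variables formula [M, Proposition 17.1], $V[\chi^v]$ is the image of $|Z|\,V[\chi_0]$ under $(x,\nu)\mapsto(\Phi_t(x),Z/|Z|)$. It follows that the associated first variation $\mathcal F^v$ depends continuously on $v$ and $t$, and that $\frac d{dt}\mathcal E^v=\mathcal F^v(v)$.

Define $\hat v(t)\in\mathcal T_k$ by requiring, for all $\phi\in\mathcal T_k$,

$$\int\rho^v\hat v\cdot\phi=\int\rho_0u_0\cdot\phi+\int_0^t\Big[\int\big(\rho^vv\otimes v:\nabla\phi-2\mu^v\,\mathbb Dv:\mathbb D\phi\big)-\sigma\mathcal F^v(\phi)\Big].$$

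The mass matrix is uniformly positive definite and $C^1$ in time. For small $\tau$, the map $v\mapsto\hat v$ is thus a continuous compact self-map of a ball. Schauder's theorem gives a fixed point $u_k$.

Testing the differentiated equation with $u_k$ gives the energy identity, with initial energy at most $E_0$. This bounds the velocity and the perimeter, which determine $\tau$ for fixed $k$. So $u_k$ extends globally and satisfies (3) and (5).

*Compactness.* Along a subsequence, on every finite time interval, $u_k\rightharpoonup u$ in $L^2H^1$, and $V^k\to V$ weakly-$*$ as bounded measure-valued functions of time. The $BV$ bound, (3) and Arzelà–Ascoli give $\chi_k\to\chi$ in $C_tL^1$.

For each fixed $\phi\in\bigcup_k\mathcal T_k$, the functions $\int\rho_ku_k\cdot\phi$ are bounded in $H^1(0,T)$ for large $k$. Hence they converge uniformly to a representative of $\int\rho u\cdot\phi$.

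Let $\mathcal U$ be the closure of $\mathcal T$ in $H^1$. Its unit ball is compact in $L^2$, and $\rho_ku_k$ is bounded in $L^\infty L^2$. Therefore $\rho_ku_k\to\rho u$ in $L^2(0,T;\mathcal U^*)$. Pairing with $u_k$ gives $\iint\rho_k|u_k|^2\to\iint\rho|u|^2$, so $\sqrt{\rho_k}\,u_k\to\sqrt\rho\,u$ strongly in $L^2$.

These convergences allow passage to the limit in (1), (3) and (4), using density for the test fields. Inequality (5) follows by lower semicontinuity, after integration against nonnegative functions of time. ∎
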